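\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ltwo}{\ell^{2}(\mathbb{Z}_{+})}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\HS}{\mathfrak{S}_{2}}
\newcommand{\ld}{\mathsf{LogDens}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alt}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arcsech}{arcsech}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
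\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse problem for the spectral density]{The inverse problem for the spectral density of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Widom and Fedele found the distribution, on the scale $\log N$, of the eigenvalues of $N\times N$ truncations of Hankel matrices whose symbols have jumps. We determine all the distributions that bounded self-adjoint Hankel matrices can produce on this scale. There is exactly one constraint: the difference between the counting functions of the positive and the negative eigenvalues has Hilbert transform bounded by $1/\pi$. For positive matrices, this says that a Green potential is at most $1$. We also solve the problem for arbitrary sequences of finite Hankel matrices, and show that absolutely continuous spectrum of maximal multiplicity forces the distribution of a positive Hankel matrix to be an equilibrium measure.
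\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{General setting and earlier results}
A real sequence $a$ defines the Hankel matrix
\[
\Gamma=\{a(j+k)\}_{j,k\geq0}.
\]
All Hankel matrices in this paper are real, and the infinite ones are bounded, hence self-adjoint, on $\ltwo$. By Nehari's theorem, boundedness means that the $a(j)$ are Fourier coefficients of a bounded function on the unit circle, the symbol. We write $\Gamma^{(N)}$ for the upper left $N\times N$ block of $\Gamma$. For a compact self-adjoint $A$ and $t>0$, the number of eigenvalues of $\pm A$ above $t$ is denoted by $\sfn_{\pm}(t;A)$, and $\sfn=\sfn_{+}+\sfn_{-}$. \emph{Positive} means positive semi-definite.

Widom \cite{Widom} showed that for the Hilbert matrix, $a(j)=1/(\pi(j+1))$, one has
\begin{equation}\label{eq:widom}
\sfn_{+}(t;\Gamma^{(N)})=(\sfc(t)+o(1))\log N,\qquad \sfc(t)=\pi^{-2}\arcsech t,\quad 0<t\leq1.
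\end{equation}
Fedele \cite{Fedele} introduced the \emph{logarithmic spectral densities}
\begin{equation}\label{eq:ld}
\ld^{\pm}(t;\Gamma)=\lim_{N\to\infty}\frac{\sfn_{\pm}(t;\Gamma^{(N)})}{\log N}
\end{equation}
and computed them for piecewise continuous symbols, where they are sums of dilates of $\sfc$. A pair of jumps at complex conjugate points contributes equally to both signs, and a jump at $1$ or $-1$ contributes to one sign only. He also proved that a large class of truncations gives the same limits, and pointed out the parallel with the density of states of Schr\"odinger operators.

Later work went in two directions. Determinants of truncations of matrices of Hilbert type were studied in \cite{FedeleGebert,GebertKuttler}. On the other hand, Pushnitski and Sobolev \cite{PS} and Pastur and Pushnitski \cite{PP} introduced periodic and ergodic integral Hankel operators, whose densities need not resemble \eqref{eq:widom}. It is proved in \cite{PP} that the integrated density of states of a positive ergodic Hankel operator is continuous, and that without positivity it can be a pure point measure.

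The question addressed here is the inverse one: \emph{which pairs of functions occur as the limits \eqref{eq:ld}?} We answer it completely, with no assumption on the symbol beyond boundedness.

\subsection{Densities, potentials and multipliers}
By a \emph{density} we mean a positive Borel measure on $\bbR^{*}=\bbR\setminus\{0\}$ which has bounded support and is finite outside every neighbourhood of $0$. We write $\nu_{k}\to\nu$ if
\[
\nu_{k}(\pm(t,\infty))\to\nu(\pm(t,\infty))\quad\text{whenever } t>0 \text{ and } \nu(\{\pm t\})=0.
\]
For densities supported in a fixed bounded set this is vague convergence on $\bbR^{*}$, and it is metrisable. Let $\calN(A)$ be the counting measure of the non-zero eigenvalues of $A$. We say that $\Gamma$ \emph{has logarithmic spectral density} $\nu$ if
\[
\calN(\Gamma^{(N)})/\log N\to\nu .
\]
In other words, $\ld^{\pm}(t;\Gamma)=\nu(\pm(t,\infty))$ at the points of continuity of the right hand side.

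The asymmetry of $\nu$ is recorded by the even function
\[
\sfd_{\nu}(t)=\nu\big((|t|,\infty)\big)-\nu\big((-\infty,-|t|)\big),\qquad t\in\bbR^{*}.
\]
If $\sfd_{\nu}\in L^{1}(\bbR)$, the \emph{potential} of $\nu$ is $\pi$ times the Hilbert transform of $\sfd_{\nu}$:
\[
U_{\nu}(\lambda)=\mathrm{p.v.}\int_{\bbR}\frac{\sfd_{\nu}(t)}{\lambda-t}\,dt .
\]
When $\int|t|\,d\nu(t)<\infty$, we have for almost every $\lambda$
\begin{equation}\label{eq:green}
U_{\nu}(\lambda)=\int\log\left|\frac{\lambda+t}{\lambda-t}\right|d\nu(t),
\end{equation}
and we then use \eqref{eq:green} to define $U_{\nu}$ pointwise. For $\lambda,t>0$, the kernel in \eqref{eq:green} is the Green function of the right half-plane. We call $\nu$ \emph{$\kappa$-balanced} if
\[
\sfd_{\nu}\in L^{2}(\bbR)\qquad\text{and}\qquad |U_{\nu}|\leq\kappa\quad\text{almost everywhere.}
\]

Other truncations are described by Schur--Hadamard multipliers. For a bounded function $\tau$ on $[0,\infty)^{2}$, let $\tau_{N}\star A$ be the matrix $\{\tau(j/N,k/N)A_{jk}\}$. We call $\tau$ \emph{admissible} if $\tau(x,y)=\overline{\tau(y,x)}$, $\tau(0,0)=1$ and, for some $\alpha,\beta>1/2$,
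\begin{align}
|\tau(x,y)-1|&\leq C|\log(x+y)|^{-\beta}&&\text{near the origin},\label{eq:B}\\
|\tau(x,y)|&\leq C(\log(x+y+2))^{-\alpha}&&\text{everywhere}.\label{eq:C}
\end{align}
These are Assumptions (B) and (C) of \cite{Fedele}. They cover the square and the triangular truncations, and the Abel regularisation $\tau(x,y)=e^{-x-y}$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:main}
A density $\nu$ is the logarithmic spectral density of a bounded self-adjoint Hankel matrix if and only if it is $1$-balanced.

In this case the matrix $\Gamma$ can be chosen so that $\calN(\tau_{N}\star\Gamma)/\log N\to\nu$ for every admissible $\tau$. If $\nu$ is carried by $(0,\infty)$, then $\Gamma$ can in addition be chosen positive.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\nu$ be a density carried by $(0,\infty)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item It is the logarithmic spectral density of a bounded positive Hankel matrix if and only if
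\[
\int_{0}^{\infty}\log\left|\frac{\lambda+t}{\lambda-t}\right|d\nu(t)\leq1\qquad\text{for all }\lambda>0.
\]
\item There is always a bounded Hankel matrix with $\calN(|\Gamma^{(N)}|)/\log N\to\nu$. Thus the density of singular values is subject to no constraint.
\end{enumerate}
\end{corollary}

If the finite matrices are not required to be truncations of a single infinite one, only the constant changes.

\begin{theorem}\label{thm:finite}
A density $\nu$ is the limit of $\calN(H_{k})/\log N_{k}$ for some norm-bounded sequence of Hankel matrices $H_{k}$ of sizes $N_{k}\to\infty$ if and only if it is $2$-balanced.
\end{theorem}

This gives the exact asymptotics of the largest possible numerical rank of a positive Hankel matrix. Below, $K(t)=\int_{0}^{1}((1-x^{2})(1-t^{2}x^{2}))^{-1/2}dx$.

\begin{corollary}\label{cor:rank}
For $0<t<1$, let $r_{N}(t)$ be the maximum of $\sfn_{+}(t;H)$ over all $N\times N$ Hankel matrices with $0\leq H\leq I$. Then
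\[
\lim_{N\to\infty}\frac{r_{N}(t)}{\log N}=\frac{2K(\sqrt{1-t^{2}})}{\pi K(t)}.
\]
\end{corollary}

The last theorem relates the potential to the spectrum of the infinite matrix. It does not assume that the limits \eqref{eq:ld} exist. We call $\Gamma$ \emph{doubly positive} if both $\{a(j+k)\}$ and $\{a(j+k+1)\}$ are positive.

\begin{theorem}\label{thm:ac}
Let $\Gamma$ be a bounded positive Hankel matrix and let $m(\lambda)$ be the multiplicity function of its absolutely continuous part. The sequence $\calN(\Gamma^{(N)})/\log N$ is relatively compact. Each of its limit points $\nu$ is carried by $\spec_{ess}\Gamma$ and satisfies
\[
\tfrac12\,m(\lambda)\leq U_{\nu}(\lambda)\leq1\qquad\text{for almost every }\lambda>0.
\]
If $\Gamma$ is doubly positive, then $U_{\nu}\leq1/2$.
\end{theorem}

Let $E\subset[0,\infty)$ be a finite union of non-degenerate compact intervals. Its \emph{Green equilibrium measure} $\omega_{E}$ is the density on $E$ whose potential is bounded and equals $1$ almost everywhere on $E$. It has infinite mass if $0\in E$.

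\begin{corollary}\label{cor:ac}
Let $\Gamma$ be a bounded positive Hankel matrix with $\spec_{ess}\Gamma=E\cup\{0\}$. If $m=2$ almost everywhere on $E$, then $\Gamma$ has logarithmic spectral density $\omega_{E}$. If $\Gamma$ is doubly positive and $m=1$ almost everywhere on $E$, then $\Gamma$ has logarithmic spectral density $\frac12\omega_{E}$.
\end{corollary}

\subsection{Remarks}
\begin{enumerate}[label=(\Alph*)]
\item Megretskii, Peller and Treil \cite{MPT} described self-adjoint Hankel operators up to unitary equivalence. Apart from conditions at $0$, the only constraint is that the spectral multiplicities at $\lambda$ and $-\lambda$ differ by at most $2$, and by at most $1$ on the singular spectrum. Theorem \ref{thm:main} is the counterpart of this result for the density of states. It cannot be read off from \cite{MPT}, because the density refers to the standard basis.

\item For an ergodic Jacobi matrix, the Thouless formula and the non-negativity of the Lyapunov exponent bound the logarithmic potential of the density of states \cite{CS}. Our bound on $U_{\nu}$ plays the same role, and Theorem \ref{thm:main} says that it is also sufficient. Theorem \ref{thm:ac} is modelled on the regularity criteria of Erd\H{o}s--Tur\'an type for orthogonal polynomials \cite{ST}.

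\item For integral Hankel operators the constraint holds with the constant $1/2$.
\begin{proposition}\label{prop:int}
Let $h$ be real and measurable, with $|h(x)|\leq C_{h}/x$ for $x>0$. Let $H_{t_{1},t_{2}}$ be the operator on $L^{2}(t_{1},t_{2})$ with kernel $h(x+y)$. Every limit of $\calN(H_{t_{1},t_{2}})/\log(t_{2}/t_{1})$ along a sequence with $t_{2}/t_{1}\to\infty$ is $\frac12$-balanced.
\end{proposition}
The integrated density of states of an ergodic Hankel operator, taken per unit length in $\log x$, is almost surely such a limit \cite[Sections 5 and 6]{PP}. By Examples \ref{ex:atoms} and \ref{ex:reg} below, its atoms are therefore symmetric about $0$, and for positive operators it is locally log-H\"older continuous. This strengthens the continuity theorem of \cite{PP}. We do not prove a converse within the class of ergodic operators.

\item The bound of Beckermann and Townsend \cite{BT} on the eigenvalues of positive Hankel matrices gives $\limsup r_{N}(t)/\log N\leq4\pi^{-2}\log(16/t)$. The limit in Corollary \ref{cor:rank} is $4\pi^{-2}\log(4/t)+o(1)$ as $t\to0$, so their leading constant is optimal.
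\end{enumerate}

\subsection{Some examples}

\begin{example}[Widom's density]\label{ex:widom}
Let $\nu_{W}$ be the density on $(0,1]$ with $\nu_{W}((t,\infty))=\sfc(t)$. Comparing the jumps across $[-1,1]$, one finds
\[
\int_{-1}^{1}\frac{\sfc(|t|)}{z-t}\,dt=\frac1\pi\arcsin\frac1z .
\]
So the potential of $\nu_{W}$ equals $1/2$ on $(0,1)$ and is smaller on $(1,\infty)$; that is, $\nu_{W}=\frac12\omega_{[0,1]}$. The multiple $\theta\nu_{W}$ occurs exactly when $\theta\leq2$. The Hilbert matrix is doubly positive and has simple absolutely continuous spectrum $[0,1]$, see \cite{Rosenblum}, so \eqref{eq:widom} is a case of Corollary \ref{cor:ac}.
\end{example}

\begin{example}[Uniform densities]
The potential of Lebesgue measure on $(0,1)$ is largest at $\lambda=1/\sqrt2$. Evaluating it there, we see that $\theta\,dt$ on $(0,1)$ occurs exactly when $\theta\leq1/(2\log(1+\sqrt2))$.

Cancellation allows much more. Cut $[1,2]$ into $n$ equal intervals and reflect every second one in the origin. The potential of Lebesgue measure on the resulting set tends uniformly to $0$ as $n\to\infty$. Hence any prescribed multiple of this measure occurs if $n$ is large, although the measure is singular with respect to its own reflection.
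\end{example}

\begin{example}[Atoms]\label{ex:atoms}
Every density which is symmetric about $0$ occurs, since $\sfd_{\nu}=0$. On the other hand, $\sfd_{\nu}$ is locally of bounded variation on $\bbR^{*}$, and a jump of $\sfd_{\nu}$ makes its Hilbert transform unbounded. So every balanced density satisfies $\nu(\{t\})=\nu(\{-t\})$.
\end{example}

\begin{example}[Regularity]\label{ex:reg}
Suppose that $\nu$ is carried by $(0,\infty)$ and that the integral \eqref{eq:green} is at most $\kappa$ for all $\lambda>0$. Taking $\lambda=(s+t)/2$ gives
\begin{equation}\label{eq:logholder}
\nu([s,t])\leq\kappa\Big/\log\frac{t+s}{t-s},\qquad 0<s<t.
\end{equation}
Such densities can be singular continuous. Indeed, every compact subset of $(0,\infty)$ of positive logarithmic capacity carries a non-zero measure with bounded potential, and so it carries the density of a positive Hankel matrix.
\end{example}

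\subsection{Outline of the proofs}
Necessity comes from a rank-one formula for the ratio $\det(z+H)/\det(z-H)$, valid when $H$ is an anti-triangular $N\times N$ Hankel matrix. It shows that the ratio is $O(N)$, while its logarithm is the potential of $\calN(H)$. The formula is a matrix version of an identity of Ferrari and Spohn \cite{FS}, and the same ratio appears in Pushnitski's work \cite{Pushnitski} on eigenfunctions of positive Hankel operators. The Invariance Principle of \cite{Fedele} requires $a(j)=O(1/j)$, so we pass from square to anti-triangular truncations by averaging over $N$ instead.

For sufficiency, we construct a Hankel matrix of rank $O(L)$ whose eigenvalues approximate $L\nu$ and which is concentrated on a range of indices $[N,e^{L}N)$. We then add such matrices over consecutive ranges. Prescribing eigenvalues by means of a Lyapunov equation is the method of Ober \cite{Ober} and of \cite{MPT}; see also \cite{GP}. The new point is to measure the range of indices which the resulting matrix occupies. By Cauchy's inversion formula this range is governed by the potential, provided that the eigenvalues of an auxiliary matrix stay in a sector. Lemma \ref{lem:cauchy} proves this sector property for eigenvalues of arbitrary signs. The asymmetric part of $\nu$ is shared equally between the points $1$ and $-1$ of the circle. The symmetric part is placed at pairs of conjugate points, as the Symmetry Principle of \cite{PY,Fedele} suggests.

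Theorem \ref{thm:ac} is proved in the model of Pushnitski and Treil \cite{PT}, where the reciprocal of the ratio above plays the part of an orthogonal polynomial.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract properties of densities}

\subsection{Perturbations}
We write $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:weyl}
Let $A_{k},B_{k}$ be compact self-adjoint operators, let $\ell_{k}\to\infty$, and suppose that $\sfn(\eps;A_{k}-B_{k})=o(\ell_{k})$ for every $\eps>0$. If $\calN(A_{k})/\ell_{k}\to\nu$, then $\calN(B_{k})/\ell_{k}\to\nu$. The hypothesis holds if $\|A_{k}-B_{k}\|_{\HS}^{2}=o(\ell_{k})$.
\end{lemma}
\begin{proof}
Use Weyl's inequality $\sfn_{\pm}(t+\eps;A)\leq\sfn_{\pm}(t;B)+\sfn(\eps;A-B)$, and the same with $A$ and $B$ exchanged. The last assertion follows from $\sfn(\eps;A)\leq\eps^{-2}\|A\|_{\HS}^{2}$.
\end{proof}

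\subsection{From determinants to potentials}
If $\sfd_{\nu}\in L^{1}(\bbR)$, put
\[
F_{\nu}(z)=\int_{\bbR}\frac{\sfd_{\nu}(t)}{z-t}\,dt .
\]
The boundary values of $\re F_{\nu}$ on $\bbR$ are $U_{\nu}$, and if $\sfd_{\nu}\in L^{2}$ then $\re F_{\nu}$ is the Poisson integral of $U_{\nu}$ in each half-plane. If $\int|t|\,d\nu<\infty$, Fubini's theorem gives
\begin{equation}\label{eq:reF}
\re F_{\nu}(z)=\int\log\left|\frac{z+t}{z-t}\right|d\nu(t),
\end{equation}
which implies \eqref{eq:green}. For a self-adjoint trace class operator $H$ with eigenvalues $\lambda_{j}$, let
\[
R_{H}(z)=\prod_{j}\frac{z+\lambda_{j}}{z-\lambda_{j}} .
\]
Then $\log|R_{H}|=\re F_{\calN(H)}$ and $R_{H}(-z)=1/R_{H}(z)$. When a bound $\|H\|\leq M$ has been fixed, we write $\rho(z)=\dist(z,[-M,M])$.

\begin{lemma}\label{lem:limit}
Let $H_{k}$ be self-adjoint trace class operators with $\|H_{k}\|\leq M$. Let $\ell_{k}\to\infty$ and $\nu_{k}:=\calN(H_{k})/\ell_{k}\to\nu$. Suppose that
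\begin{equation}\label{eq:hyp}
\log|R_{H_{k}}(z)|\leq\kappa\ell_{k}+C+C\log\big(1+\rho(z)^{-1}\big),\qquad z\notin[-M,M],
\end{equation}
with $C$ independent of $k$ and $z$. Then $\nu$ is $\kappa$-balanced.
\end{lemma}
\begin{proof}
The functions $F_{k}=F_{\nu_{k}}$ are odd and analytic outside $[-M,M]$, and they vanish at infinity. By oddness, \eqref{eq:hyp} bounds $\ell_{k}|\re F_{k}|$. Hence the $F_{k}$ form a normal family on the complement of $[-M,M]$ in the Riemann sphere. Passing to a subsequence, we get $F_{k}\to F$, where
\[
|\re F|\leq\kappa,\qquad F(\infty)=0,\qquad F(\bar z)=\overline{F(z)}.
\]
By dominated convergence, $\re F_{k}\to\re F$ in $L^{1}_{\mathrm{loc}}(\bbC)$.

In the upper half-plane $\re F$ is bounded, and it is $O(1/|z|)$ at infinity. So it is the Poisson integral of some $u\in L^{2}(\bbR)$ with $|u|\leq\kappa$. Since $F(\infty)=0$, it follows that $F$ belongs to the Hardy space $H^{2}$. Consequently
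\[
F(z)=\int\frac{f(t)}{z-t}\,dt,\qquad \mathrm{p.v.}\int\frac{f(t)}{\lambda-t}\,dt=u(\lambda),
\]
where $f=-\pi^{-1}\im F(\cdot+i0)$ lies in $L^{2}$ and vanishes outside $[-M,M]$.

It remains to show that $f=\sfd_{\nu}$. With $z=x+iy$, we have $\re(z-t)^{-1}=\partial_{x}\log|z-t|$. Therefore, in the sense of distributions on $\bbC$,
\[
\Delta\re F=2\pi f'(x)\otimes\delta_{0}(y),\qquad \Delta\re F_{k}=2\pi\,\sfd_{\nu_{k}}'(x)\otimes\delta_{0}(y).
\]
Hence $\sfd_{\nu_{k}}'\to f'$. On $\bbR^{*}$ we also have $\sfd_{\nu_{k}}'\to\sfd_{\nu}'$. Thus $f-\sfd_{\nu}$ is constant on each half-line, and it vanishes for $|t|>M$.
\end{proof}

\subsection{Approximation by simple densities}
We call a density \emph{simple} if it has the form $2\mu+\mu_{s}$, where
\begin{itemize}
\item $\mu_{s}$ is symmetric about $0$ and has compact support in $\bbR^{*}$;
\item $\mu$ is supported in a compact set $E$ with $E\cap(-E)=\varnothing$, it is bounded by a multiple of Lebesgue measure, and $\sup|U_{\mu}|<1/2$.
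\end{itemize}

\begin{lemma}\label{lem:simple}
Every $1$-balanced density $\nu$ supported in $[-M,M]$ is a limit of simple densities supported in $[-M,M]$. If $\nu$ is carried by $(0,\infty)$, they can be chosen with the same property.
\end{lemma}
\begin{proof}
Through the maps $t\mapsto\log(\pm t)$, we identify a density with a pair $(\nu^{+},\nu^{-})$ of locally finite measures on $(-\infty,\log M]$.

\emph{Smoothing.} Let $\varphi\in C_{c}^{\infty}(-\eta,0)$ be non-negative with integral $1$. Put $f_{\pm}=\nu^{\pm}*\varphi$, and let $\tilde\nu$ be the density $(f_{+}dx,f_{-}dx)$. Then
\[
\sfd_{\tilde\nu}(t)=\int\sfd_{\nu}(e^{-s}t)\varphi(s)\,ds .
\]
The Hilbert transform commutes with dilations, so $\tilde\nu$ is $1$-balanced. Since $\tilde\nu\to\nu$ as $\eta\to0$, it suffices to approximate $\tilde\nu$.

The function $f=f_{+}-f_{-}$ is bounded. To see this, let $\psi(t)=\frac{d}{dt}\varphi(-\log t)$ for $t>0$, and $\psi(t)=0$ otherwise. Integration by parts gives
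\[
f(x)=\int_{\bbR}\sfd_{\nu}(t)\,e^{-x}\psi(e^{-x}t)\,dt .
\]
The function $\psi$ is smooth, compactly supported and has mean zero, so its Hilbert transform $\mathcal H\psi$ is integrable. As $\mathcal H$ is unitary on $L^{2}$, we get $|f(x)|\leq\pi^{-1}\|U_{\nu}\|_{\infty}\|\mathcal H\psi\|_{1}$.

Write $f^{\pm}=\max(\pm f,0)$, so that $f_{\pm}=f^{\pm}+\min(f_{+},f_{-})$. The density $(f^{+}dx,f^{-}dx)$ has a finite first moment and the same function $\sfd$ as $\tilde\nu$. By \eqref{eq:green},
\[
U_{\tilde\nu}(e^{x})=(g*f)(x),\qquad g(x)=\log|\coth(x/2)|.
\]
Hence $\|g*f\|_{\infty}\leq1$. Note that both $g(x)$ and $xg(x)$ are integrable.

\emph{Cutting off.} For $R>0$, let $\chi$ be equal to $0$ on $(-\infty,-2R]$, equal to $1$ on $[-R,\infty)$, and linear in between. Then
\[
\|g*(\chi f)-\chi\,(g*f)\|_{\infty}\leq R^{-1}\|f\|_{\infty}\int|x|g(x)\,dx .
\]
Let $f_{1}=(1-\eps)\chi f$ where $|\chi f|\geq1/R$, and $f_{1}=0$ elsewhere. We obtain $\|g*f_{1}\|_{\infty}\leq(1-\eps)(1+C/R)$, which is less than $1$ for large $R$. Define $2\mu$ by the pair $(f_{1}^{+}dx,f_{1}^{-}dx)$, and $\mu_{s}$ by the pair with both entries equal to $\chi\min(f_{+},f_{-})\,dx$. Then $2\mu+\mu_{s}$ is simple, with
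\[
E=\{e^{x}:\chi f(x)\geq1/R\}\cup\{-e^{x}:\chi f(x)\leq-1/R\}.
\]
It tends to $\tilde\nu$ as $R\to\infty$ and then $\eps\to0$. If $\nu^{-}=0$, then $\mu_{s}=0$ and $E\subset(0,\infty)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hankel matrices of finite rank}

Throughout this section $\one=(1,1,1,\dots)^{T}$ and $\alt=(1,-1,1,\dots)^{T}$ are finite column vectors of the appropriate length.

\subsection{The ratio of characteristic polynomials}

\begin{lemma}\label{lem:det}
Let $H=\{a(j+k)\}_{j,k=0}^{N-1}$ with $\|H\|\leq M$, and let $z\notin[-M,M]$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $H$ is anti-triangular, that is, $a(j)=0$ for $j\geq N$, then
\[
R_{H}(z)=1+2\,\one^{T}(z-H)^{-1}H\alt .
\]
In particular,
\[
|R_{H}(z)|\leq1+2\sqrt N\,\|H\alt\|/\rho(z)\leq1+2NM/\rho(z).
\]
\item If $N$ is even, then $|R_{H}(z)|\leq\big(1+8NM|z|/\rho(z)^{2}\big)^{2}$.
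\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the nilpotent shift on $\bbC^{N}$, so that $Ze_{j}=e_{j+1}$ and $Ze_{N-1}=0$.

(i) For anti-triangular $H$ we have $HZ=Z^{T}H$. The matrix
\[
Y=(I+Z)(I-Z)^{-1}=I+2Z+2Z^{2}+\cdots
\]
satisfies $HY=Y^{T}H$ and $Y+Y^{T}=2\,\one\one^{T}$. Also $Y^{-1}\one=(I+Z)^{-1}e_{0}=\alt$. Therefore
\[
Y^{-1}(z+H)Y=z-H+2\,\alt\one^{T}H .
\]
Taking determinants gives the formula.

(ii) Let $J=Z-Z^{T}$. Its eigenvalues are $2i\cos(\pi k/(N+1))$, $1\leq k\leq N$, so $\|J^{-1}\|\leq N$ for even $N$. The entries of $JH+HJ$ vanish outside the first and last rows and columns. So this matrix has rank at most $4$, and its norm is at most $4M$. Taking determinants in
\[
(z+H)J(z+H)=(z-H)J(z-H)+2z(JH+HJ),
\]
we obtain $|R_{H}(z)|^{2}\leq(1+8NM|z|/\rho(z)^{2})^{4}$.
\end{proof}

\subsection{A Cauchy matrix}
For the rest of this section, $E\subset\bbR$ is a compact set with $E\cap(-E)=\varnothing$; in particular $0\notin E$. Given distinct points $\lambda_{1},\dots,\lambda_{n}\in E$, put
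\[
\Lambda=\diag(\lambda_{j}),\qquad A=\left\{\frac{\lambda_{j}}{\lambda_{j}+\lambda_{k}}\right\}_{j,k=1}^{n},
\]
and
\begin{equation}\label{eq:b}
b_{j}=\prod_{k\neq j}\frac{\lambda_{j}+\lambda_{k}}{\lambda_{j}-\lambda_{k}},\qquad b=\max_{j}|b_{j}|.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:lyap}
A+A^{T}=\one\one^{T},\qquad A\Lambda=\Lambda A^{T}.
\end{equation}

\begin{lemma}\label{lem:cauchy}
There is a constant $C_{E}$, depending only on $E$, such that $\|A\|\leq C_{E}n$ and every eigenvalue $\zeta$ of $A$ satisfies
\[
\re\zeta\geq(C_{E}\,n\,b^{2})^{-1}.
\]
\end{lemma}
\begin{proof}
The entries of $A$ are bounded in terms of $E$, which gives the bound on $\|A\|$. By Cauchy's formula, the inverse of the matrix $\{1/(\lambda_{j}+\lambda_{k})\}$ has entries $4\lambda_{j}\lambda_{k}b_{j}b_{k}/(\lambda_{j}+\lambda_{k})$. Hence $(A^{-1})_{jk}=4b_{j}A_{jk}b_{k}$, and so
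\[
|\zeta|\geq(4b^{2}\|A\|)^{-1}.
\]
By \eqref{eq:lyap}, $\re\zeta\geq0$. It remains to prove that $|\im\zeta|\leq C\re\zeta$ with $C$ depending only on $E$.

For real $s$, let $\Phi=(I+is\Lambda)^{-1}$. The identity
\[
\frac{\lambda_{j}}{1+is\lambda_{j}}+\frac{\lambda_{k}}{1-is\lambda_{k}}=\frac{\lambda_{j}+\lambda_{k}}{(1+is\lambda_{j})(1-is\lambda_{k})}
\]
shows that $\Phi A+A^{T}\Phi^{*}=(\Phi\one)(\Phi\one)^{*}\geq0$. If $Av=\zeta v$ and $\|v\|=1$, it follows that $\re(\zeta\langle\Phi v,v\rangle)\geq0$. Using this for both $s$ and $-s$, we obtain
\begin{equation}\label{eq:sector}
|\im\zeta|\,\Big|\sum_{j}|v_{j}|^{2}\phi_{s}(\lambda_{j})\Big|\leq\re\zeta,\qquad \phi_{s}(\lambda)=\frac{s\lambda}{1+s^{2}\lambda^{2}} .
\end{equation}
Differentiation in $s$ at $s=0$ shows that the closed real span of the functions $\phi_{s}$ in $C(E)$ contains all odd polynomials. These are dense in $C(E)$, because $\lambda^{2}$ separates the points of $E$ and $0\notin E$. So some finite combination $\sum_{i}c_{i}\phi_{s_{i}}$ is at least $1$ on $E$. Now \eqref{eq:sector} gives $|\im\zeta|\leq\big(\sum_{i}|c_{i}|\big)\re\zeta$.
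\end{proof}

\subsection{Prescribed eigenvalues on a prescribed range of indices}
Let $P_{m}$ be the projection onto the first $m$ coordinates of $\ltwo$, and let $S^{*}$ be the backward shift.

\begin{lemma}\label{lem:V}
For every $p\geq C_{E}n$ there is an isometry $V:\bbC^{n}\to\ltwo$ with real entries such that $V\Lambda V^{*}$ is a Hankel matrix and, for all $m\geq1$,
\begin{equation}\label{eq:V}
\|P_{m}V\|^{2}\leq\frac{2nm}{p},\qquad
\|(I-P_{m})V\|^{2}\leq\frac{4C_{E}n^{3}b^{2}p}{m},\qquad
\|(S^{*}-I)V\|\leq\frac{2C_{E}n}{p}.
\end{equation}
\end{lemma}
Thus, up to powers of $n$, the matrix $V\Lambda V^{*}$ lives on the indices between $p$ and $b^{2}p$.
\begin{proof}
By \eqref{eq:lyap}, $\|(p+A)^{-1}\|\leq1/p$. Put
\[
T=(p-A)(p+A)^{-1},\qquad c=\sqrt{2p}\,(p+A^{T})^{-1}\one .
\]
Then \eqref{eq:lyap} gives $I-T^{T}T=cc^{T}$ and $T\Lambda=\Lambda T^{T}$. In particular, $T$ is a contraction. Its eigenvalues are $w=(p-\zeta)/(p+\zeta)$, where $\zeta$ is an eigenvalue of $A$. Since $|\zeta|\leq p$, Lemma \ref{lem:cauchy} yields
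\begin{equation}\label{eq:gap}
1-|w|\geq\frac{1-|w|^{2}}{2}=\frac{2p\re\zeta}{|p+\zeta|^{2}}\geq\frac{1}{2C_{E}nb^{2}p}=:\gamma .
\end{equation}
So $T^{m}\to0$. Define $Vx=(c^{T}T^{m}x)_{m\geq0}$. Since $|c^{T}T^{m}x|^{2}=\|T^{m}x\|^{2}-\|T^{m+1}x\|^{2}$, the map $V$ is an isometry and $\|(I-P_{m})V\|=\|T^{m}\|$. The matrix $V\Lambda V^{*}$ is Hankel, because
\[
(V\Lambda V^{*})_{jk}=c^{T}T^{j}\Lambda(T^{T})^{k}c=c^{T}T^{j+k}\Lambda c .
\]
The first bound in \eqref{eq:V} follows from $\|c\|^{2}\leq2n/p$. The third follows from $S^{*}V=VT$ and $T-I=-2A(p+A)^{-1}$.

For the second bound, let $\Theta(z)=\sum_{k}\theta_{k}z^{k}$ be the Blaschke product of degree $n$ whose zeros are the eigenvalues of $T$. By the Cayley--Hamilton theorem, $\Theta(T)=0$. On the unit circle $|\Theta'(z)|=\sum_{w}(1-|w|^{2})/|z-w|^{2}$. This has mean value $n$ and, by \eqref{eq:gap}, is at most $2n/\gamma$. Hence $\sum_{k}k^{2}|\theta_{k}|^{2}\leq2n^{2}/\gamma$. For the polynomial $f(z)=\sum_{k\leq m}\overline{\theta_{k}}z^{m-k}$ and $|z|=1$, we get
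\[
|z^{m}-\Theta(z)f(z)|=|z^{m}\overline{\Theta(z)}-f(z)|\leq\sum_{k>m}|\theta_{k}|\leq\left(\frac{2n^{2}}{m\gamma}\right)^{1/2}.
\]
Von Neumann's inequality now gives $\|T^{m}\|^{2}\leq2n^{2}/(m\gamma)$, as required.
\end{proof}

For $|\omega|=1$, let $D_{\omega}=\diag(\omega^{j})_{j\geq0}$. For any two isometries $V,V'$ with values in $\ltwo$, we have $V^{*}D_{\omega}V'=V^{*}P_{1}V'+\omega(S^{*}V)^{*}D_{\omega}S^{*}V'$. This gives the almost orthogonality estimate
\begin{equation}\label{eq:orth}
|1-\omega|\,\|V^{*}D_{\omega}V'\|\leq\|P_{1}V\|\,\|P_{1}V'\|+\|(S^{*}-I)V\|+\|(S^{*}-I)V'\|.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Step 1 proves necessity, and Steps 2--4 prove sufficiency.

\medskip
\noindent\textit{Step 1. Necessity.}
Let $\Gamma$ have logarithmic spectral density $\nu$, and let $M=\|\Gamma\|$. Consider the anti-triangular matrices
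\[
H_{N}=\big\{(1-(j+k)/N)_{+}\,a(j+k)\big\}_{j,k=0}^{N-1}.
\]
Entrywise multiplication of a matrix $X$ by $(1-(j+k)/N)_{+}$ is the average of $D_{\omega}XD_{\omega}$ against the Fej\'er kernel, so it does not increase the norm. In particular $\|H_{N}\|\leq M$. We have $\Gamma^{(N)}-H_{N}=\psi_{N}\star\Gamma$, where
\[
\psi(x,y)=\min(1,x+y)\quad\text{on }[0,1)^{2},\qquad\psi=0\quad\text{elsewhere}.
\]
As a difference of two contractive multipliers, it satisfies $\|\psi_{N}\star X\|\leq2\|X\|$. Moreover $\sum_{m\geq0}\psi(2^{-m}j,2^{-m}k)^{2}\leq6$ for all $j,k$, and so
\begin{equation}\label{eq:square}
\sum_{m\geq0}\|\psi_{2^{m}}\star X\|_{\HS}^{2}\leq6\|X\|_{\HS}^{2}.
\end{equation}

Fix $\eps>0$ and let $l$ be a large integer. Since the density exists, $\sfn(\eps;\Gamma^{(4^{l})})=O(l)$. By the spectral theorem,
\[
\Gamma^{(4^{l})}=X_{1}+X_{2},\qquad\|X_{1}\|\leq\eps,\qquad\|X_{2}\|_{\HS}^{2}\leq C_{\eps}l .
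\]
By \eqref{eq:square}, there is $N=2^{m}$ with $l<m\leq2l$ such that $\|\psi_{N}\star X_{2}\|_{\HS}^{2}\leq6C_{\eps}$. For this $N$ we have $\psi_{N}\star\Gamma=\psi_{N}\star(X_{1}+X_{2})$, and therefore
\[
\sfn(3\eps;\Gamma^{(N)}-H_{N})\leq6C_{\eps}\eps^{-2}.
\]
The right hand side does not depend on $l$. Taking $\eps=1/k$ and $l$ large enough, we find $N_{k}\to\infty$ with
\[
\sfn(3/k;\Gamma^{(N_{k})}-H_{N_{k}})\leq k^{-1}\log N_{k}.
\]
By Lemma \ref{lem:weyl}, $\calN(H_{N_{k}})/\log N_{k}\to\nu$. Lemma \ref{lem:det}(i) gives \eqref{eq:hyp} with $\kappa=1$ and $\ell_{k}=\log N_{k}$. By Lemma \ref{lem:limit}, $\nu$ is $1$-balanced.

\medskip
\noindent\textit{Step 2. A single block.}
For integers $L\geq0$, put $N_{L}=\lceil e^{L(L+1)/2}\rceil$, and let $Q_{L}=P_{N_{L}}-P_{N_{L-1}}$ for $L\geq1$. Note that $N_{L-1}/N_{L}\leq2e^{-L}$.

\begin{lemma}\label{lem:block}
Let $\nu$ be a simple density supported in $[-M,M]$. For all large $L$ there are a finite rank Hankel matrix $G_{L}$ and a real symmetric matrix $B_{L}=Q_{L}B_{L}Q_{L}$ such that
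\[
\|B_{L}\|\leq M,\quad\rank B_{L}=O(L),\quad\|G_{L}-B_{L}\|_{\HS}\leq L^{-2},\quad\calN(B_{L})/L\to\nu .
\]
If $\nu$ is carried by $(0,\infty)$, then $G_{L}\geq0$.
\end{lemma}
\begin{proof}
Write $\nu=2\mu+\mu_{s}$ as in the definition of a simple density, with $d\mu\leq C_{0}\,dt$. If $\mu$ or $\mu_{s}$ vanishes, the corresponding terms below are omitted. Fix $\delta\in(0,1/2)$ with $\sup|U_{\mu}|<1/2-\delta$.

\emph{Choice of the eigenvalues.} Let $n=\lfloor L\mu(\bbR)\rfloor$. For $1\leq j\leq n$, let $\lambda_{j}$ be the least number with $\mu((-\infty,\lambda_{j}])=j/L$. These points lie in the support of $\mu$, and
\[
\lambda_{j+1}-\lambda_{j}\geq\frac{1}{C_{0}L},\qquad\frac1L\sum_{j}\delta_{\lambda_{j}}\to\mu .
\]
We claim that for large $L$ the quantity \eqref{eq:b} satisfies
\begin{equation}\label{eq:bbound}
b\leq e^{(1/2-\delta)L}.
\end{equation}
For $\eta>0$, the function $g_{\eta}(\lambda,t)=\log|\lambda+t|-\log\max(|\lambda-t|,\eta)$ is continuous on $E\times E$, and it does not exceed the kernel in \eqref{eq:green}. Hence, uniformly in $j$,
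\[
\frac1L\sum_{k\neq j}g_{\eta}(\lambda_{j},\lambda_{k})\leq\sup|U_{\mu}|+o(1).
\]
The rest of $L^{-1}\log|b_{j}|$ is
\[
\frac1L\sum_{k\neq j}\log^{+}\frac{\eta}{|\lambda_{j}-\lambda_{k}|}\leq\frac2L\sum_{m\geq1}\log^{+}\frac{C_{0}L\eta}{m}\leq2C_{0}\eta .
\]
A small enough $\eta$ gives \eqref{eq:bbound}. We also choose $t_{1},\dots,t_{r}\in(0,M]$, with $r=O(L)$, so that $L^{-1}\sum_{i}(\delta_{t_{i}}+\delta_{-t_{i}})\to\mu_{s}$.

\emph{The Hankel matrix.} Put $p=N_{L-1}e^{\delta L}$. Let $V$ be the isometry of Lemma \ref{lem:V} for the points $\lambda_{j}$. Let $v\in\ltwo$ be the unit vector given by the same lemma, with the same $p$, for $n=1$ and $\lambda_{1}=1$. Thus $v(j)v(k)$ depends only on $j+k$. For $1\leq i\leq r$, set $\vartheta_{i}=\pi i/(r+1)$ and
\[
x_{i}(j)=\sqrt2\,v(j)\cos j\vartheta_{i},\qquad y_{i}(j)=\sqrt2\,v(j)\sin j\vartheta_{i}.
\]
Define
\[
G_{L}=V\Lambda V^{*}+D_{-1}V\Lambda V^{*}D_{-1}+\sum_{i=1}^{r}t_{i}\big(x_{i}x_{i}^{T}-y_{i}y_{i}^{T}\big).
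\]
Every term is a Hankel matrix, since the entries of $x_{i}x_{i}^{T}-y_{i}y_{i}^{T}$ are $2v(j)v(k)\cos((j+k)\vartheta_{i})$. We can write $G_{L}=W\tilde\Lambda W^{*}$, where
\begin{align*}
W&=[\,V,\ D_{-1}V,\ x_{1},\ y_{1},\ \dots,\ x_{r},\ y_{r}\,],\\
\tilde\Lambda&=\diag(\Lambda,\Lambda,t_{1},-t_{1},\dots,t_{r},-t_{r}).
\end{align*}
The matrix $\tilde\Lambda$ has size $O(L)$ and norm at most $M$, and $\calN(\tilde\Lambda)/L\to\nu$. If $\nu$ is carried by $(0,\infty)$, then $r=0$ and $\Lambda\geq0$, so $G_{L}\geq0$.

\emph{Almost orthogonality and localisation.} After multiplication on the right by a unitary matrix, the blocks of $W$ become $V$, $D_{-1}V$ and the vectors $D_{\omega}v$, where $\omega$ runs over the non-real roots of unity of order $2r+2$. Distinct roots of unity of this order are at distance at least $2/(r+1)$ from each other. By \eqref{eq:orth} and \eqref{eq:V}, each off-diagonal block of the Gram matrix has norm $O(L^{2}/p)$. Hence
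\[
\|W^{*}W-I\|=O(L^{3}/p)=O(L^{3}e^{-\delta L}).
\]
Next, use the first bound in \eqref{eq:V} with $m=N_{L-1}$ and the second with $m=N_{L}$. We have $N_{L-1}/p=e^{-\delta L}$, and \eqref{eq:bbound} gives $b^{2}p/N_{L}\leq2e^{-\delta L}$. The same holds for $v$, where $b=1$. Since $Q_{L}$ commutes with $D_{\omega}$, we obtain
\[
\|W-Q_{L}W\|^{2}=O(L^{3}e^{-\delta L}).
\]
So, for large $L$, the matrix $W_{0}=Q_{L}W(W^{*}Q_{L}W)^{-1/2}$ is a real isometry into the range of $Q_{L}$, and $\|W-W_{0}\|=O(e^{-\delta L/3})$. Put $B_{L}=W_{0}\tilde\Lambda W_{0}^{*}$. Then $\calN(B_{L})=\calN(\tilde\Lambda)$. The difference $G_{L}-B_{L}$ has rank $O(L)$ and norm $O(e^{-\delta L/3})$, which gives the Hilbert--Schmidt bound.
\end{proof}

\noindent\textit{Step 3. Adding the blocks.}
Let $\nu$ be $1$-balanced and supported in $[-M,M]$, and let $\eps>0$. Take simple densities $\nu_{i}\to\nu$ from Lemma \ref{lem:simple}, and fix a metric for the convergence of densities supported in $[-M,M]$. Choose $L_{1}<L_{2}<\cdots$ so that $\sum_{L\geq L_{1}}L^{-2}\leq\eps/2$ and, for $L\geq L_{i}$, the blocks of Lemma \ref{lem:block} built from $\nu_{i}$ exist, have $\rank B_{L}\leq L\log L$, and have $\calN(B_{L})/L$ within $1/i$ of $\nu_{i}$. Use these blocks for $L_{i}\leq L<L_{i+1}$, and put $G_{L}=B_{L}=0$ for $L<L_{1}$. Then
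\begin{equation}\label{eq:blocks}
\calN(B_{L})/L\to\nu,\qquad\|B_{L}\|_{\HS}^{2}\leq M^{2}L\log L,\qquad\sum_{L}\|G_{L}-B_{L}\|_{\HS}\leq\eps/2 .
\end{equation}
The $B_{L}$ act on mutually orthogonal subspaces and have norm at most $M$. Therefore the series
\[
\Gamma=\sum_{L}G_{L}=\sum_{L}B_{L}+\mathcal K,\qquad\|\mathcal K\|_{\HS}\leq\eps/2,
\]
converges strongly. Its sum is a bounded Hankel matrix, which is positive if $\nu$ is carried by $(0,\infty)$.

\medskip
\noindent\textit{Step 4. The density of $\Gamma$.}
Let $\tau$ be admissible. Given $N$, define $L$ by $N_{L-1}\leq N<N_{L}$, so that $\log N\sim L^{2}/2$. Put $B_{<L}=\sum_{i<L}B_{i}$. By \eqref{eq:blocks},
\begin{equation}\label{eq:cesaro}
\frac{\calN(B_{<L})}{L^{2}/2}=\frac{2}{L^{2}}\sum_{i<L}i\,\frac{\calN(B_{i})}{i}\to\nu .
\end{equation}
By Lemma \ref{lem:weyl}, it suffices to prove that $\|\tau_{N}\star\Gamma-B_{<L}\|_{\HS}^{2}=o(L^{2})$. The term $\tau_{N}\star\mathcal K$ is bounded in $\HS$. The blocks occupy disjoint sets of entries, so we need to estimate
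\[
\sum_{i<L}\|\tau_{N}\star B_{i}-B_{i}\|_{\HS}^{2}+\sum_{i\geq L}\|\tau_{N}\star B_{i}\|_{\HS}^{2}.
\]
The three terms with $|i-L|\leq1$ contribute $O(L\log L)$. On a block with $i\leq L-2$ we have $(j+k)/N\leq4e^{1-L}$. By \eqref{eq:B}, these blocks together contribute $O(L^{2-2\beta}\log L)$. On a block with $i\geq L+2$ we have
\[
\log\frac{j+k}{N}\geq\log\frac{2N_{i-1}}{N_{L}}\geq\frac{(i+L)(i-L-1)}{2}.
\]
By \eqref{eq:C} and since $2\alpha>1$, these blocks contribute at most
\[
C\sum_{i\geq L+2}\frac{i^{1-2\alpha}\log i}{(i-L-1)^{2\alpha}}=O(1).
\]
Hence $\calN(\tau_{N}\star\Gamma)/\log N\to\nu$. The square truncation is admissible, so the theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) If $\nu$ is $1$-balanced, then $\int t\,d\nu=\frac12\|\sfd_{\nu}\|_{1}<\infty$. So the integral \eqref{eq:green} is at most $1$ for almost every $\lambda>0$, and for all $\lambda>0$ by lower semicontinuity. Conversely, this bound and \eqref{eq:logholder} give $\nu([t,2t])\leq1/\log3$. Hence $\sfd_{\nu}(t)=O(\log(1/|t|))$ as $t\to0$, and $\nu$ is $1$-balanced.

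(ii) Apply Theorem \ref{thm:main} to the average of $\nu$ and its reflection.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\noindent\textit{Step 1. Necessity.}
Deleting the last row and column changes the counting functions by at most one, so we may assume that all $N_{k}$ are even. Lemma \ref{lem:det}(ii), together with $|z|\leq M+\rho(z)$, gives \eqref{eq:hyp} with $\kappa=2$ and $\ell_{k}=\log N_{k}$. Now apply Lemma \ref{lem:limit}.

\medskip
\noindent\textit{Step 2. Sufficiency.}
We use both corners of the matrix. Let $\nu$ be $2$-balanced and supported in $[-M,M]$, and take the blocks \eqref{eq:blocks} for $\nu/2$. Given a large $N$, let $L$ be the largest integer with $2N_{L-1}\leq N$. Let $\mathcal F$ be the reversal $e_{j}\mapsto e_{N-1-j}$ of $\bbC^{N}$. Put
\[
G=\Big(\sum_{i<L}G_{i}\Big)^{(N)},\qquad H_{N}=G+\mathcal FG\mathcal F .
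\]
Then $H_{N}$ is an $N\times N$ Hankel matrix, and it is positive if $\nu$ is carried by $(0,\infty)$. It differs by at most $\eps$ in $\HS$ from $B_{<L}+\mathcal FB_{<L}\mathcal F$, and these two summands act on orthogonal subspaces. Hence $\|H_{N}\|\leq M+\eps$. Since $\log N\sim L^{2}/2$, it follows from \eqref{eq:cesaro} and Lemma \ref{lem:weyl} that $\calN(H_{N})/\log N\to\nu$ along the full sequence of $N$. \qed

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Consider the measure
\[
d\omega(x)=\frac{dx}{\pi K(t)\sqrt{(x^{2}-t^{2})(1-x^{2})}},\qquad t<x<1,
\]
which has mass $K(\sqrt{1-t^{2}})/(\pi K(t))$. In the upper half-plane,
\[
F_{\omega}'(z)=\int\frac{2x\,d\omega(x)}{x^{2}-z^{2}}=\frac{1}{K(t)\sqrt{(t^{2}-z^{2})(1-z^{2})}},
\]
with the square root positive on $(-t,t)$. So $U_{\omega}$ increases from $0$ to $1$ on $[0,t]$, equals $1$ on $[t,1]$, and decreases to $0$ on $[1,\infty)$. Thus $\omega=\omega_{[t,1]}$.

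Let $H_{N}$ attain the maximum $r_{N}(t)$; for the upper bound we may again take $N$ even. By Lemma \ref{lem:det}(ii), $\Tr H_{N}\leq\log R_{H_{N}}(2)=O(\log N)$. So $\calN(H_{N})/\log N$ is relatively compact. Each limit point $\nu$ is $2$-balanced, and the symmetry of the kernel in \eqref{eq:green} gives
\[
\nu([t,1])\leq\int U_{\omega}\,d\nu=\int U_{\nu}\,d\omega\leq2\omega([t,1]).
\]
This is the upper bound. For the lower bound, apply Step 2 to $2\omega_{[t+\eps,1-\eps]}$, with $M=1-\eps$. The measure $\omega_{[t+\eps,1-\eps]}$ is a dilate of $\omega_{[t',1]}$ with $t'=(t+\eps)/(1-\eps)$, so its mass tends to that of $\omega$ as $\eps\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:ac}}

We use Widom's description of bounded positive Hankel matrices \cite{Widom}: there is a finite positive measure $\sigma$ on $(-1,1)$ such that
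\begin{equation}\label{eq:moments}
a(j)=\int x^{j}\,d\sigma(x),\qquad\sigma(\{|x|>1-\eps\})=O(\eps).
\end{equation}
In particular $\int|x|^{j}d\sigma=O(1/j)$. If $\Gamma$ is doubly positive, then $\sigma$ is carried by $[0,1)$, by Stieltjes' theorem.

\medskip
\noindent\textit{Step 1. Compactness and support.}
Since $a(j)=O(1/j)$, we have $\Tr\Gamma^{(N)}=O(\log N)$, which gives relative compactness. Also $\|(I-P_{N})\Gamma P_{N}\|_{\HS}=O(1)$. So, for each $\eps>0$, the operator $\Gamma^{(N)}\oplus(I-P_{N})\Gamma(I-P_{N})$ differs from $\Gamma$ by an operator of norm at most $\eps$ plus one whose rank is bounded in $N$. Therefore $\Gamma^{(N)}$ has $O(1)$ eigenvalues in a sufficiently small neighbourhood of any point outside $\spec_{ess}\Gamma$. Hence every limit point is carried by $\spec_{ess}\Gamma$.

\medskip
\noindent\textit{Step 2. Reduction to a model operator.}
By \eqref{eq:moments}, $\Gamma=\mathcal L\mathcal L^{*}$, where $(\mathcal Lf)(j)=\int x^{j}f(x)\,d\sigma(x)$. So $\Gamma$ is unitarily equivalent, modulo kernels, to the operator $\mathcal L^{*}\mathcal L$ on $L^{2}(\sigma)$, whose kernel is $1/(1-xy)$. Split $(-1,1)$ into $[0,1)$ and $(-1,0)$. The off-diagonal blocks are trace class, because the kernel is smooth on $[0,1]\times[-1,0]$ and $\sigma$ is finite. In each diagonal block substitute $s=(1-|x|)/(1+|x|)$. Since
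\[
\frac{1}{1-xy}=\frac{(1+s)(1+s')}{2(s+s')}\qquad\text{for }xy\geq0,
\]
the two blocks are unitarily equivalent to operators $G_{+}$ and $G_{-}$ of the form
\begin{equation}\label{eq:G}
(Gf)(s)=\int_{(0,1]}\frac{f(s')}{s+s'}\,d\mu(s')\quad\text{on }L^{2}(\mu),\qquad\mu((0,\eps])=O(\eps).
\end{equation}
Both are bounded and positive. By the Kato--Rosenblum theorem, $m=m_{+}+m_{-}$ almost everywhere, where $m_{\pm}$ are the absolutely continuous multiplicities of $G_{\pm}$.

Now restrict $\sigma$ to $|x|\leq(N-1)/(N+1)$, which corresponds to $s\geq1/N$. The moments $a_{N}(j)$ of the restriction satisfy
\[
|a(j)-a_{N}(j)|\leq C/N,\qquad|a_{N}(j)|\leq Ce^{-j/N}/(j+1).
\]
Using the first bound inside the $N\times N$ square and the second outside it, we see that $\{a_{N}(j+k)\}$ differs from $\Gamma^{(N)}$ by $O(1)$ in $\HS$. By Lemma \ref{lem:weyl}, we may therefore replace $\Gamma^{(N)}$ by the orthogonal sum of the compressions of $G_{+}$ and $G_{-}$ to $[1/N,1]$. These compressions have trace $O(\log N)$. After passing to a subsequence, any limit point thus takes the form $\nu=\nu_{+}+\nu_{-}$, where $\nu_{\pm}$ comes from $G_{\pm}$. In the doubly positive case $\nu_{-}=0$.

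The potentials $U_{\nu_{\pm}}$ are non-negative on $(0,\infty)$, so the theorem reduces to the following claim. \emph{Let $G$ be as in \eqref{eq:G}, let $H=H_{N}$ be its compression to $[1/N,1]$, and suppose that $\nu_{N}:=\calN(H_{N})/\log N\to\nu$ along a subsequence. Then $U_{\nu}\leq1/2$, the absolutely continuous multiplicity of $G$ is at most $1$, and $U_{\nu}=1/2$ almost everywhere on the set where this multiplicity is $1$.}

\medskip
\noindent\textit{Step 3. The upper bound.}
Let $X$ be multiplication by $s$, and let $q\in L^{2}(\mu)$ be the constant function $1$. As in \cite{PT}, we have the Lyapunov equation
\begin{equation}\label{eq:XG}
XG+GX=qq^{*}.
\end{equation}
It implies the fact, also from \cite{PT}, that $q$ is cyclic for $G$ modulo its kernel. Indeed, if $f$ is orthogonal to all $G^{k}q$, then $X\phi(G)f=\phi(-G)Xf$ for polynomials $\phi$, and hence for continuous $\phi$. The choice $\phi(t)=\max(t,0)$ gives $XGf=0$, so $Gf=0$. Thus the absolutely continuous multiplicity of $G$ is the indicator function of the set $\{d\xi/d\lambda>0\}$, where $\xi$ is the spectral measure of $G$ associated with $q$.

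Let $P$ be multiplication by the indicator function of $[1/N,1]$, and put $q_{1}=Pq$ and $w=X^{-1}q_{1}$. The bound on $\mu$ in \eqref{eq:G} gives
\begin{equation}\label{eq:qw}
\|q-q_{1}\|=O(N^{-1/2}),\qquad\|w\|=O(N^{1/2}).
\end{equation}
On the range of $P$, equation \eqref{eq:XG} yields $X^{-1}(z-H)X=z+H-wq_{1}^{*}$. Dividing by $z$ and taking Fredholm determinants, we obtain
\begin{equation}\label{eq:R}
R_{H}(-z)=\frac{1}{R_{H}(z)}=1-\langle(z+H)^{-1}w,q_{1}\rangle .
\end{equation}
So \eqref{eq:hyp} holds with $\kappa=1/2$, $\ell=\log N$ and $M=\|G\|$. By Lemma \ref{lem:limit}, $U_{\nu}\leq1/2$.

\medskip
\noindent\textit{Step 4. The lower bound.}
Fix $\eta>0$, and let $\mathcal E$ be the spectral projection of $G$ onto $[\eta,\infty)$. Writing $(\lambda+H)^{-1}=\int_{0}^{\infty}e^{-u\lambda}e^{-uH}du$ in \eqref{eq:R}, we get
\[
R_{H}(-G)\mathcal Eq=\mathcal Eq-\int_{0}^{\infty}\mathcal Ee^{-uG}\,qq_{1}^{*}\,e^{-uH}w\,du .
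\]
By \eqref{eq:XG}, on the range of $P$ we have
\[
qq_{1}^{*}=(GX+XH)+X(I-P)G .
\]
The first term gives the integral of a derivative, and it contributes $\mathcal EXw=\mathcal Eq_{1}$. The second term has norm at most $M/N$. Since $\|\mathcal Ee^{-uG}\|\leq e^{-u\eta}$, it follows from \eqref{eq:qw} that
\[
\|R_{H}(-G)\mathcal Eq\|\leq\|q-q_{1}\|+\frac{M\|w\|}{\eta N}=O(N^{-1/2}).
\]
As $|R_{H}(-\lambda)|=N^{-U_{\nu_{N}}(\lambda)}$, this means that
\begin{equation}\label{eq:L2}
\int_{[\eta,M]}N^{1-2U_{\nu_{N}}(\lambda)}\,d\xi(\lambda)=O(1).
\end{equation}

Next we show that $U_{\nu_{N}}\to U_{\nu}$ in $L^{1}(\eta,M)$. At $z=\eps(1+i)$, the integrand in \eqref{eq:reF} is positive for $t>0$, and it is at least $t/(2\eps)$ for $0<t\leq\eps$. So \eqref{eq:hyp} gives
\[
\limsup_{N}\int_{(0,\eps]}t\,d\nu_{N}(t)\leq\eps .
\]
Hence $t\,d\nu_{N}(t)\to t\,d\nu(t)$ weakly on $[0,M]$. The map $t\mapsto t^{-1}\log|(\cdot+t)/(\cdot-t)|$ extends to a continuous map from $[0,M]$ to $L^{1}(\eta,M)$, and the convergence in $L^{1}$ follows.

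Along a further subsequence, $U_{\nu_{N}}\to U_{\nu}$ almost everywhere. The integrand in \eqref{eq:L2} then tends to infinity almost everywhere on the set $\{U_{\nu}<1/2\}$. By Fatou's lemma, $d\xi/d\lambda=0$ almost everywhere on the part of this set in $(\eta,M)$. Since $\eta$ is arbitrary, the claim and the theorem are proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:ac}]
Put $\kappa=1$ in the first case and $\kappa=1/2$ in the second. By Theorem \ref{thm:ac}, every limit point is carried by $E$ and has a bounded potential equal to $\kappa$ almost everywhere on $E$. Let $\nu,\nu'$ be two densities with these properties. By \eqref{eq:reF}, the function $\re(F_{\nu}-F_{\nu'})$ is harmonic outside $E\cup(-E)\cup\{0\}$ and vanishes at infinity. In each half-plane it is the Poisson integral of the odd function $U_{\nu}-U_{\nu'}$. So it is bounded and tends to $0$ at all interior points of $\pm E$. Only finitely many boundary points remain, so it vanishes identically by the extended maximum principle. Thus $\nu=\nu'$, and $\kappa\omega_{E}$ is the only limit point.
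\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Proposition \ref{prop:int}}
Fix $t_{1}<t_{2}$ and regard $H_{t_{1},t_{2}}$ as an operator on $L^{2}(0,\infty)$. We modify it three times. Each change has Hilbert--Schmidt norm bounded independently of $t_{1}$ and $t_{2}$.

First, replace the square $(t_{1},t_{2})^{2}$ by the strip $\{t_{1}<x+y<t_{2}\}$. The integral of $(x+y)^{-2}$ over the symmetric difference of these sets is at most $3$. Second, approximate $h$ on $(t_{1},t_{2})$ in $L^{2}$ by a real $\tilde h\in C_{c}^{\infty}(t_{1},t_{2})$ with $|\tilde h(x)|\leq2C_{h}/x$. By Hilbert's inequality, the operator with kernel $\tilde h(x+y)$ has norm at most $2\pi C_{h}$. Third, take $N$ large, put $\eps=t_{2}/N$, and round $x$ and $y$ in this kernel down to multiples of $\eps$. Modulo its kernel, the resulting operator is the anti-triangular matrix
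\[
H=\{\eps\,\tilde h(\eps(j+k))\}_{j,k=0}^{N-1},\qquad\|H\|\leq M:=2\pi C_{h}+1 .
\]

For a finitely supported sequence $f$ we have
\[
\sum_{k\geq0}(-1)^{k}f(k)=\tfrac12f(0)+\tfrac12\sum_{k\geq0}\big(f(2k)-2f(2k+1)+f(2k+2)\big).
\]
Hence, for fixed $\tilde h$, we get $(H\alt)_{j}=\frac12\eps\,\tilde h(\eps j)+O(\eps^{2})$ uniformly in $j$. Therefore
\[
\lim_{N\to\infty}2\sqrt N\,\|H\alt\|=\sqrt{t_{2}}\,\|\tilde h\|_{L^{2}}\leq2C_{h}\sqrt{t_{2}/t_{1}} .
\]
With $N$ large enough for each pair $t_{1},t_{2}$, Lemma \ref{lem:det}(i) gives \eqref{eq:hyp} with $\kappa=1/2$ and $\ell=\log(t_{2}/t_{1})$. The proposition follows from Lemmas \ref{lem:weyl} and \ref{lem:limit}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
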